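\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}

\title{Short proofs of the volume and entropy estimates\\ for finite-dimensional Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dole\v{z}alov\'a and Vyb\'iral proved that the unit ball $B^n_{p,q}$ of the Lorentz space $\ell^n_{p,q}$ satisfies
$\vol(B^n_{p,q})^{1/n}\approx n^{-1/p}$ for all $0<p<\infty$ and $0<q\le\infty$.
We prove this in a few lines, with explicit constants, by integrating one product function.
The same function yields their two-sided estimate of the entropy numbers of the embedding of $\ell^n_{1,\infty}$ into $\ell_1^n$.
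A separate short argument shows that $\vol(B^n_{p,\infty})/\vol(B^n_p)$ grows exponentially for every $0<p<\infty$,
which they proved for $p\le 2$ and conjectured in general.
\end{abstract}

\section{Introduction and main results}

The spaces introduced by Lorentz \cite{Lor} refine the Lebesgue scale by a second parameter, which weights the values of a function
according to their rank, cf.\ \cite{BS}. In finite dimension they are defined as follows.
For $x\in\R^n$, let $x_1^*\ge\dots\ge x_n^*$ be the numbers $|x_1|,\dots,|x_n|$ in non-increasing order. For $0<p,q\le\infty$, put
\[
\|x\|_{p,q}=\Bigl(\sum_{k=1}^n k^{q/p-1}(x_k^*)^q\Bigr)^{1/q}\quad\text{if } q<\infty,
\qquad \|x\|_{p,\infty}=\max_{1\le k\le n}k^{1/p}x_k^*.
\]
We write $\ell^n_{p,q}$ for $\R^n$ with this quasi-norm and $B^n_{p,q}$ for its closed unit ball.
The choice $q=p$ gives the Lebesgue space $\ell_p^n$, with quasi-norm $\|\cdot\|_p$ and unit ball $B^n_p$.
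The choice $q=\infty$ gives the weak Lebesgue space. Throughout, $\vol$ is the Lebesgue measure and $\log$ is the natural logarithm.
The symbols $\lesssim$ and $\approx$ hide positive constants that may depend only on $p$ and $q$.

Dirichlet's formula for $\vol(B_p^n)$, together with Stirling's formula, gives $\vol(B_p^n)^{1/n}\approx n^{-1/p}$.
Dole\v{z}alov\'a and Vyb\'iral \cite{DV} found exact formulas for $\vol(B^n_{p,q})$ when $q=1$ or $q=\infty$, which we neither use nor revisit.
Their main theorem for the whole Lorentz scale states that
\begin{equation}\label{eq:main}
\vol(B^n_{p,q})^{1/n}\approx n^{-1/p}\qquad\text{for all } 0<p<\infty,\ 0<q\le\infty.
\end{equation}
Their proof combines real interpolation of Lebesgue spaces, interpolation of entropy numbers, and the known entropy numbers of
$id:\ell^n_{p/2}\to\ell_\infty^n$.

There are other approaches. Sch\"utt \cite{S82,S84} determined the order of $\vol(B_X)^{1/n}$ for normed spaces $X$ with a symmetric basis.
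Prochno, Sonnleitner and Vyb\'iral \cite[Proposition 6 and Lemma 11]{PSV} extended his result to quasi-norms and obtained a second proof of \eqref{eq:main}.
Their upper bound rests on a covering estimate of Edmunds and Netrusov \cite[Section 4, Lemma 3]{EN}.
The limit of $n^{1/p}\vol(B^n_{p,q})^{1/n}$ was computed for $q=1\le p$ by Kabluchko, Prochno and Sonnleitner \cite{KPS}.
For $1<q<p$ it was recently identified by Matzberger and Prochno \cite{MP} through large deviations.

In Theorem \ref{thm:vol} we prove \eqref{eq:main} directly. The lower bound comes from an inscribed cube.
For the upper bound we use the function
\begin{equation}\label{eq:W}
W_r(x)=\prod_{j=1}^n(1+r|x_j|),\qquad r>0.
\end{equation}
It does not change under rearrangement, so it is easy to bound on a Lorentz ball. It is also a product, so $W_r^{-2}$ is easy to integrate.
The proof needs no coverings, no interpolation and no volume formula other than that of a cube.
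The case $p=\infty$ follows at once, cf.\ Theorem \ref{thm:inf}.

It was also shown in \cite{DV} that $\vol(B^n_{p,\infty})/\vol(B_p^n)$ grows exponentially if $p\le2$, and the same was conjectured for all $p<\infty$.
Theorem \ref{thm:ratio} confirms this. We are not aware of an earlier proof of the conjecture.

Finally, Theorem \ref{thm:entropy} gives a new proof of the principal application in \cite{DV}, the order of the entropy numbers
$e_k(id:\ell^n_{1,\infty}\to\ell_1^n)$. The original proof uses \eqref{eq:main}, sparse approximation, and a construction from coding theory
carried out on many scales. The result was generalized in \cite{PSV}, where it is also derived from a general characterization
of entropy numbers for symmetric spaces, cf.\ \cite{EN}. Here the upper bounds come from summing $W_r^{-2}$ over a grid,
and the lower bounds from averaging it over a box.

Bounding an indicator function by a product is an old device, familiar from Chernoff's inequality and Rankin's trick.
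It was used in \cite{EOR} to count lattice points in $\ell_p$-balls. Our contribution is to apply it to Lorentz balls with the weight \eqref{eq:W}.

\section{Asymptotic behavior}

\subsection{The $n$-th root of the volume}

We put $\gamma=(p/q)^{1/q}$ if $q<\infty$ and $\gamma=1$ if $q=\infty$. Let $a=\min(1,\gamma)$ and $b=\max(1,\gamma)$.

\begin{thm}\label{thm:vol}
Let $n\in\N$, $0<p<\infty$ and $0<q\le\infty$. Then
\[
\frac{2}{b}\,n^{-1/p}\le\vol(B^n_{p,q})^{1/n}\le\frac{8e^{2/p}}{a}\,n^{-1/p}.
\]
\end{thm}

\begin{proof}
\emph{Step 1. (two inclusions):} Let $\varphi(k)$ be the $\ell^n_{p,q}$ quasi-norm of a vector with $k$ ones and $n-k$ zeros.
Since $x^*$ is non-increasing,
\begin{equation}\label{eq:phi}
\varphi(k)\,x_k^*\le\|x\|_{p,q}\le\varphi(n)\,x_1^*,\qquad 1\le k\le n.
\end{equation}
If $q=\infty$, then $\varphi(k)=k^{1/p}$. If $q<\infty$, then $\varphi(k)^q=\sum_{j=1}^k j^{q/p-1}$. The power function is monotone, so this sum
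lies between $k\cdot k^{q/p-1}$ and $\int_0^k t^{q/p-1}dt=\frac pq k^{q/p}$.
In both cases $ak^{1/p}\le\varphi(k)\le bk^{1/p}$, and \eqref{eq:phi} gives
\[
b^{-1}n^{-1/p}\,[-1,1]^n\subset B^n_{p,q}\subset a^{-1}B^n_{p,\infty}.
\]
The first inclusion proves the lower bound. The second reduces the upper bound to $q=\infty$.

\emph{Step 2. (the weak ball):} Let $r=n^{1/p}$. If $x\in B^n_{p,\infty}$, then $1+rx_k^*\le 2(n/k)^{1/p}$ for every $k\le n$.
As $n^n/n!\le e^n$, we get
\[
W_r(x)\le 2^n\Bigl(\frac{n^n}{n!}\Bigr)^{1/p}\le(2e^{1/p})^n.
\]
Hence the function $(2e^{1/p})^{2n}W_r^{-2}$ is at least one on $B^n_{p,\infty}$. Integrating it over $\R^n$, we obtain
\[
\vol(B^n_{p,\infty})\le(2e^{1/p})^{2n}\Bigl(\int_{\R}\frac{dt}{(1+r|t|)^2}\Bigr)^n=\bigl(8e^{2/p}n^{-1/p}\bigr)^n.\qedhere
\]
\end{proof}

\begin{rem}
Step 1 is standard, cf.\ \cite[Lemmas 4 and 12]{PSV}.
If one is willing to quote the formulas of Dirichlet and Stirling, Step 2 can also be replaced by the inclusion
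$B^n_{p,\infty}\subset(4n)^{1/p}B^n_{p/2}$, which follows from $\sum_{k\le n}k^{-1/2}\le2\sqrt n$.
Inclusions of this kind are known, cf.\ \cite[Proposition 2]{PSV}, although the proofs of \eqref{eq:main} in \cite{DV,PSV} do not proceed in this way.
\end{rem}

For $p=\infty$ the volume behaves differently. The order in the next theorem was found in \cite{DV} for $q=1$ and in \cite{PSV} for all $q$.

\begin{thm}\label{thm:inf}
Let $n\in\N$, $0<q<\infty$ and $H_n=\sum_{j=1}^n1/j$. Then
\[
2H_n^{-1/q}\le\vol(B^n_{\infty,q})^{1/n}\le 8e^{2/q}H_n^{-1/q}.
\]
\end{thm}

\begin{proof}
Now \eqref{eq:phi} holds with $\varphi(k)=H_k^{1/q}$. The averages $H_k/k$ decrease, so $\varphi(k)\ge(kH_n/n)^{1/q}$ for $k\le n$. Therefore
\[
H_n^{-1/q}\,[-1,1]^n\subset B^n_{\infty,q}\subset(n/H_n)^{1/q}B^n_{q,\infty},
\]
and we apply Theorem \ref{thm:vol} to $B^n_{q,\infty}$.
\end{proof}

\subsection{Ratio of volumes}

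By Theorem \ref{thm:vol}, the ratio $R_{p,n}=\vol(B^n_{p,\infty})/\vol(B^n_p)$ grows at most exponentially.
To bound it from below, we show that most of $B_p^n$ lies in $\theta B^n_{p,\infty}$ for a fixed $\theta<1$.

\begin{thm}\label{thm:ratio}
Let $0<p<\infty$, $s=\max(1,p)$ and $\theta=(1-4^{-s})^{1/s}<1$. Then
\[
R_{p,n}\ge\tfrac12\,\theta^{-n}\qquad\text{for all } n\in\N.
\]
\end{thm}

\begin{proof}
By symmetry we may work with the parts $B^{n,+}_p$ and $B^{n,+}_{p,\infty}$ of the two balls that lie in $[0,\infty)^n$.
For $u,v\in[0,\infty)^n$ we have
\begin{equation}\label{eq:super}
\|u\|_p^s+\|v\|_p^s\le\|u+v\|_p^s.
\end{equation}
For $p\ge1$ this follows from $u_j^p+v_j^p\le(u_j+v_j)^p$, and for $p<1$ it is the reverse Minkowski inequality.

For a non-empty set $S\subset\{1,\dots,n\}$, let $v_S$ be equal to $\theta|S|^{-1/p}$ on $S$ and to zero elsewhere. Then $\|v_S\|_p=\theta$.
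If $x\in B_p^{n,+}\setminus\theta B^{n,+}_{p,\infty}$, then $x_k^*>\theta k^{-1/p}$ for some $k$.
Hence $x-v_S\in[0,\infty)^n$, where $S$ indexes the $k$ largest coordinates of $x$.
By \eqref{eq:super}, $\|x-v_S\|_p^s\le1-\theta^s=4^{-s}$. This shows that
\[
B_p^{n,+}\subset\theta B^{n,+}_{p,\infty}\cup\bigcup_{S}\bigl(v_S+\tfrac14B_p^{n,+}\bigr).
\]
There are fewer than $2^n$ sets $S$. Taking volumes and dividing by $\vol(B_p^{n,+})$, we get
$1\le\theta^nR_{p,n}+2^{-n}\le\theta^nR_{p,n}+\frac12$.
\end{proof}

\section{Entropy numbers}

The entropy number $e_k=e_k(id:\ell^n_{1,\infty}\to\ell_1^n)$ is the infimum of all $\varepsilon>0$ such that $2^{k-1}$ translates of
$\varepsilon B_1^n$ cover $B^n_{1,\infty}$. The following theorem is due to Dole\v{z}alov\'a and Vyb\'iral \cite{DV}.

\begin{thm}\label{thm:entropy}
For all $k,n\in\N$, with absolute constants of equivalence,
\[
e_k(id:\ell^n_{1,\infty}\to\ell_1^n)\approx
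\begin{cases}
\log(1+n/k), & k\le n,\\
2^{-(k-1)/n}, & k\ge n.
\end{cases}
\]
\end{thm}

\begin{proof}
For $k=n$ both expressions lie in $[1/2,1]$, so this value of $k$ needs to be treated only once.
We put $P(r)=\prod_{j=1}^n(1+r/j)$, which is the maximum of $W_r$ on $B^n_{1,\infty}$.

\emph{Step 1. (lower bounds):} The box $Q=\prod_{j=1}^n[-1/j,1/j]$ is contained in $B^n_{1,\infty}$.
Suppose that it is covered by the balls $y^l+\varepsilon B_1^n$, $1\le l\le2^{k-1}$. Since $W_r(x)\le e^{r\|x\|_1}$, we have
\[
e^{-2r\varepsilon}\le\sum_{l}W_r(x-y^l)^{-2}\qquad\text{for all } x\in Q.
\]
The function $(1+r|t|)^{-2}$ is even and decreases in $|t|$. Its mean over an interval of length $2/j$ is therefore largest for $[-1/j,1/j]$,
where it equals $(1+r/j)^{-1}$. Averaging over $x\in Q$ thus gives $e^{-2r\varepsilon}\le2^{k-1}/P(r)$. Consequently,
\begin{equation}\label{eq:lower}
e_k\ge\frac{1}{2r}\log\frac{P(r)}{2^{k-1}}\qquad\text{for every } r>0.
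\end{equation}
We apply \eqref{eq:lower} twice. For $r=en\,2^{(k-1)/n}$ we use $P(r)\ge(r/n)^n=e^n2^{k-1}$.
For $r=k$ we use $P(k)=\binom{n+k}{k}\ge(1+n/k)^k$. The results are
\[
e_k\ge\frac1{2e}\,2^{-(k-1)/n}\qquad\text{and}\qquad 2e_k+\log2\ge\log(1+n/k).
\]
The first is the claim for $k\ge n$. For $k\le n$ it gives $e_k\ge1/(4e)$, and then the second gives $10e_k\ge\log(1+n/k)$.

\emph{Step 2. (a net):} Let $\tau>0$, $h=\tau/n$ and $\mathcal N=B^n_{1,\infty}\cap h\Z^n$.
Rounding the coordinates of $x\in B^n_{1,\infty}$ towards zero to multiples of $h$ produces a point $z\in\mathcal N$ with
$|x_j-z_j|\le\min(|x_j|,h)$. Hence
\begin{equation}\label{eq:error}
\|x-z\|_1\le\sum_{j=1}^n\min(1/j,h)\le\int_0^n\min(1/t,h)\,dt=
\begin{cases}
\tau, & \tau\le1,\\
1+\log\tau, & \tau\ge1.
\end{cases}
\end{equation}
In both cases this is at most $\tau$. We count $\mathcal N$ in the same way as we estimated the volume:
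\[
|\mathcal N|\le P(r)^2\sum_{z\in h\Z^n}W_r(z)^{-2}
=P(r)^2\Bigl(1+2\sum_{i=1}^\infty\frac{1}{(1+rhi)^2}\Bigr)^n\le P(r)^2\Bigl(1+\frac{2}{rh}\Bigr)^n.
\]
Since $\log(1+t)\le\int_0^t\frac{du}{2\sqrt u}=\sqrt t$, we have $\log P(r)\le\sum_{j\le n}\sqrt{r/j}\le2\sqrt{rn}$.
Writing $r=\delta^2n$, we arrive at
\begin{equation}\label{eq:count}
|\mathcal N|^{1/n}\le e^{4\delta}\Bigl(1+\frac{2}{\delta^2\tau}\Bigr)\qquad\text{for every }\delta>0.
\end{equation}

\emph{Step 3. (upper bounds):} If $k\le n$, take $\delta=k/(18n)$ and $\tau=\delta^{-3}$.
Then \eqref{eq:count} gives $|\mathcal N|\le e^{6\delta n}=e^{k/3}<2^{k/2}$. As $|\mathcal N|$ is an integer, $|\mathcal N|\le2^{k-1}$.
By \eqref{eq:error},
\[
e_k\le1+3\log(18n/k)\lesssim\log(1+n/k).
\]
If $k>n$, put $t=2^{(k-1)/n}\ge2$ and take $\delta=1/10$ and $\tau=1200/t$.
Then \eqref{eq:count} gives $|\mathcal N|^{1/n}\le\frac32(1+t/6)\le t$, that is, $|\mathcal N|\le2^{k-1}$.
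By \eqref{eq:error}, $e_k\le\tau=1200\cdot2^{-(k-1)/n}$.
\end{proof}

\begin{rem}
The box $Q$ is the image of the cube under a diagonal operator. Entropy numbers of diagonal operators from $\ell_p$ to $\ell_q$ with $p>q$
were estimated by K\"uhn \cite{Kuhn} in terms of the tails of the diagonal, which here are of size about $\log(n/k)$.
The averaging in Step 1 is modeled on Shannon's lower bound in rate distortion theory, cf.\ \cite{Berger}. Neither result is used in the proof.
\end{rem}

\end{document}
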